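\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Raman scattering from disorder-induced polaritons at arbitrary disorder strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random effective charge with zero mean couples a dipole-inactive phonon to light and creates disorder-induced polaritons. Their Raman spectrum has been calculated only in the Bourret approximation with decoupled correlators. We derive it for bounded disorder of any strength, as an expansion in the correlation radius $\ell$. If the ensemble has no center of inversion, polariton peaks can appear at order $\ell^0$ even without an electro-optic tensor. If it has one, as for a diamond-like average structure, we prove that the spectrum is independent of the momentum transfer $K$ up to terms of order $\ell^2$. The previously predicted three-peak spectrum is therefore absent. We find the polariton line that survives at order $(K\ell)^2$ and show that this order is attained. A model with an exponentially correlated charge is solved for every $\ell$.
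\medskip

\noindent PACS numbers: 78.30.-j, 71.36.+c, 63.50.-x.
\end{abstract}

\section{Introduction}

Near-forward Raman scattering is the classical way of measuring the dispersion of phonon polaritons \cite{HH,Pol}. In an ideal crystal it works only when there is no center of inversion, because the mode must be both dipole active and Raman active. Disorder destroys inversion symmetry locally, and one may ask whether this is enough to make polaritons visible.

A coupling parameter with zero mean can split two crossing dispersion curves \cite{DICR}, and for phonons and photons this gives disorder-induced polaritons \cite{DIP}. Deych, Erementchouk and Ignatchenko \cite{DEI} calculated their Raman cross-section for a medium that is diamond-like on average. They predicted a phonon peak flanked by two polariton peaks of comparable strength. Their calculation uses the Bourret approximation, decouples the fields from the Raman tensors, and assumes that the mean electro-optic tensor can be nonzero in a centrosymmetric ensemble.

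Later work on the crossing resonance improved the Green's functions by a self-consistent approximation \cite{IP}. Raman scattering by vibrational polaritons has also been studied for molecules in a cavity \cite{Pino,SK}. The most recent theories explain weak signals by mode overlap \cite{Dher}, and by phase matching and orientational averaging \cite{Cast}. These models leave out the short-range dipolar interaction between the vibrations. For glasses and liquids the selection rules have been examined by means of hyper-Raman scattering \cite{Den}. We know of no calculation of the polariton Raman intensity of a disordered solid with a controlled error.

Here we give such a calculation for the model of Ref.~\cite{DEI}, extended to a tensor charge and random force constants. All parameters may be correlated with each other, and the disorder need not be weak. The main results are Eqs.~(\ref{general}) and (\ref{centro}). The first contains the polariton term of Ref.~\cite{DEI} as a weak-coupling limit, and it includes a scattering channel lost by decoupling. The second replaces the prediction of Ref.~\cite{DEI} for centrosymmetric media.

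Our tools come from homogenization theory. The leading-order limit of random Maxwell equations is known \cite{BSY}, and wave-vector corrections to effective coefficients have been studied in Refs.~\cite{TK,Due}. The estimate in Section 3.1 adapts the method developed for elliptic equations in Refs.~\cite{GO,DO,JO} to a field coupled to dispersive phonons.

\section{Raman cross-section of the randomly coupled system. Exact expression}

Let $W$ be the vector of phonon amplitudes and $E$ the electric field. The Raman modulation of the susceptibility is $h\cdot W+g\cdot E$. Here $h$ and $g$ are the mechano-optic and electro-optic tensors, contracted with the polarizations of the incident and scattered light. We absorb the factor $(4\pi/\epsilon_\infty V)^{1/2}$ into $Z$ and $E$, and denote by $c$ the speed of light in the electronic background. The response to the Raman sources obeys
\begin{equation}\label{model}
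\begin{split}
(D-v^2\nabla^2-z)W-Z^TE&=h\,e^{i\bK\cdot\mathbf r},\\
(c/\zeta)^2\,\nabla\times\nabla\times E-E-ZW&=g\,e^{i\bK\cdot\mathbf r},
\end{split}
\end{equation}
with $\zeta=\Omega+i\gamma$ and $z=\zeta^2+2i\Gamma\zeta$. The matrix $D\ge0$ contains the force constants, $Z$ is the matrix of effective charges, and $\Gamma\ge0$ is the phonon damping. The fluctuation-dissipation theorem \cite{BL} gives, for $\gamma\to+0$,
\begin{equation}\label{chi}
\frac{d^2\sigma}{do\,d\Omega}\propto[n(\Omega)+1]\Im\chi,\qquad
\chi(\bK,\zeta)=\av{(h\cdot W+g\cdot E)e^{-i\bK\cdot\mathbf r}}.
\end{equation}
We keep $\gamma>0$. This amounts to convolving $\Im\chi$ with a Lorentzian instrument function of half-width $\gamma$. Note that $z\notin[0,\infty)$.

The coefficients $D,Z,h,g$ are real, bounded, stationary and ergodic functions of $\mathbf x=\mathbf r/\ell$. For error estimates we assume that they belong to one of two classes.
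\begin{itemize}
\item[(P)] Their values at $\mathbf x$ are a fixed function of the Poisson-distributed defects in the unit ball around $\mathbf x$. The defects may carry independent random parameters.
\item[(G)] They are bounded functions, with bounded derivatives, of a stationary Gaussian vector field $\xi(\mathbf x)$. Its covariance is continuous and is $O(|\mathbf x|^{-3-\delta})$ for some $\delta>0$.
\end{itemize}
Put $\bk=\ell\bK$, $\eta=\ell\zeta/c$ and $\nu=v/\ell$. The small parameters are $k$ and $|\eta|$. We let $\ell\to0$ at fixed $\nu$ and fixed statistics of the coefficients. Constants $C$ may depend on these, on $\Gamma$ and on $\zeta$, but not on $\ell$. They are uniform for bounded $\bK$ and for $\zeta$ in compact subsets of the upper half-plane. In estimates, frequencies are measured in units of a typical phonon frequency $\omega_0$.

After the factor $e^{i\bK\cdot\mathbf r}$ is removed, the fields are stationary, with norm $\|U\|^2=\av{|U|^2}$. From now on $\nabla$ refers to $\mathbf x$. Let $\bp=-i\nabla$ and $\mathbf q=\bp+\bk$. With the magnetic field $B$ included, Eq.~(\ref{model}) reads $\cL U=f_0$, where $U=(W,E,B)$, $f_0=(h,g,0)$ and
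\begin{equation}\label{L}
\cL=\begin{pmatrix}D+\nu^2q^2-z&-Z^T&0\\-Z&-1&i\eta^{-1}\mathbf q\times\\0&i\eta^{-1}\mathbf q\times&-1\end{pmatrix}.
\end{equation}
For the bilinear pairing $(U,U')=\av{U\cdot U'}$, the transpose of $\cL(\bK)$ is $\cL(-\bK)$.

Multiply the three rows of $\cL U$ by $i\zeta^*W^*$, $i\zeta E^*$ and $i\zeta B^*$, add them and average. The off-diagonal terms are purely imaginary, and the real part is at least
\[
\gamma\left(|\zeta|^2\|W\|^2+\|E\|^2+\|B\|^2\right).
\]
The same holds for the transpose. Hence $\cL$ is invertible and $\|\cL^{-1}\|\le C$. The argument also applies to $\cL'$, the operator $\cL$ restricted and projected to fields with $\av E=\av B=0$. Thus $\|\cL'^{-1}\|\le C$. When $\cL'^{-1}$ acts on a source, this projection is understood.

Introduce three more sources $f_j=(Z^T\mathbf e_j,0,0)$, $j=1,2,3$, where $\mathbf e_j$ are the Cartesian unit vectors. Define
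\begin{equation}\label{Sigma}
\Sigma_{\alpha\beta}(\bK)=(f_\alpha,\cL'^{-1}f_\beta)=\Sigma_{\beta\alpha}(-\bK),\qquad\alpha,\beta=0,\dots,3,
\end{equation}
and set
\[
A_j=\av{g_j}+\Sigma_{j0},\qquad\varepsilon_{jl}=\delta_{jl}+\Sigma_{jl}.
\]
The phonon amplitude and the fluctuating parts of $E$ and $B$ are given by $\cL'^{-1}(f_0+\sum_j\av{E_j}f_j)$. Averaging the last two rows of Eq.~(\ref{L}) then gives $\av E=G\mathbf A$, and substitution in Eq.~(\ref{chi}) gives
\begin{equation}\label{exact}
\begin{split}
\chi&=\Sigma_{00}(\bK)+\mathbf A(-\bK)\cdot G(\bK)\,\mathbf A(\bK),\\
G^{-1}&=(c/\zeta)^2(K^2-\bK\bK^T)-\varepsilon .
\end{split}
\end{equation}
For $h=0$ and constant $g$ we have $\mathbf A=g$. Thus $G$ is a block of $\cL^{-1}$, so it exists and $\|G\|\le C$. The matrix $G$ is the polariton propagator, and $\mathbf A$ is the full vertex coupling it to the light.

We call the ensemble \emph{centrosymmetric} if its probability law is invariant under
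\begin{equation}\label{inv}
(D,Z,h,g)(\mathbf x)\to(\mathcal PD\mathcal P,\,-Z\mathcal P,\,\mathcal Ph,\,-g)(-\mathbf x).
\end{equation}
Here $\mathcal P$ is the diagonal matrix of phonon parities, and $\mathcal P=1$ for the optical mode of diamond. The sign of $g$ changes because $g$ is the derivative of the even susceptibility with respect to the odd field at fixed $W$. The parity of the phonon has no bearing on it. Hence $\av g=0$, contrary to the assumption of Ref.~\cite{DEI}.

More generally, $(W,E,B)(\mathbf x)\to(\mathcal PW,-E,B)(-\mathbf x)$ maps the solution $\cL'^{-1}f_0$ at $\bK$ to the solution at $-\bK$ in the inverted medium. Since $\mathbf A=\av{g+ZW}$ for this solution,
\begin{equation}\label{odd}
\mathbf A(-\bK)=-\mathbf A(\bK).
\end{equation}
If instead the law is invariant under $(Z,g)\to(-Z,-g)$, the map $(E,B)\to(-E,-B)$ shows that $\mathbf A$ vanishes identically.

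Symmetry alone does not determine the spectrum. The Coulomb kernel is singular at small wave vectors, and $\cL'$ still contains photons of long wavelength. We must show that neither produces a large dependence of $\Sigma$ on $\bK$.

\section{Response functions at small correlation radius}

\subsection{Electrostatic response}

Let $\Pi$ be the multiplier $\bp\bp^T/p^2$, set equal to zero on constants. The electrostatic problem with sources $h,g$ is
\begin{equation}\label{static}
(D+\nu^2p^2-z)W-Z^TE=h,\qquad E=-\Pi J,\qquad J=ZW+g .
\end{equation}
It has the unique solution $W=(H-z)^{-1}(h-Z^T\Pi g)$, because the operator $H=D+\nu^2p^2+Z^T\Pi Z$ is self-adjoint and nonnegative. We shall prove the following statement.

\medskip
\emph{For the classes} (P) \emph{and} (G), \emph{the field $J-\av J$ has a spectral density bounded by $C\sup(|h|+|g|)^2$.}
\medskip

By linearity we may take $|h|+|g|\le1$. We first screen the Coulomb interaction at a length $T\ge1$, replacing $\Pi$ by $\Pi_T=\bp\bp^T/(p^2+T^{-2})$ and $H$ by $H_T$. The proof has four steps, and its constants are independent of $T$ unless stated otherwise. We write $\|\cdot\|_m$ for the $L^m$ norm over the ensemble.

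\emph{Step 1. A weighted estimate for each realization.} For a screening length $L\ge1$ we have $E=-\nabla\phi$, where
\[
(D-\nu^2\nabla^2-z)W+Z^T\nabla\phi=h,\qquad(L^{-2}-\nabla^2)\phi+\nabla\cdot(ZW)=-\nabla\cdot g .
\]
Multiply the left sides by $i\zeta^*W^*$ and $-i\zeta\phi^*$, add them and integrate. The real part is at least $\gamma\mathcal E$, where
\[
\mathcal E=\int\left(\nu^2|\nabla W|^2+|\zeta|^2|W|^2+|\nabla\phi|^2+L^{-2}|\phi|^2\right).
\]
Take the weight $w_L=[(1+|\mathbf x|)e^{|\mathbf x|/L}]^{-\theta}$ with $0<\theta<1$. The functions $w_L^{1/2}(W,\phi)$ obey the same equations, with sources $w_L^{1/2}(h,g)$ and with $\nabla$ replaced by $\nabla+\boldsymbol\omega$. Here
\[
|\boldsymbol\omega|\le\tfrac12\theta\left[(1+|\mathbf x|)^{-1}+L^{-1}\right].
\]
By Hardy's inequality $\int|\phi|^2/|\mathbf x|^2\le4\int|\nabla\phi|^2$, this replacement changes the form by at most $C\theta\mathcal E$. Fix $\theta$ small enough that coercivity persists. The Lax--Milgram lemma then gives a unique solution in the weighted space, with
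\begin{equation}\label{weighted}
\int w_L\left(|W|^2+|E|^2\right)\le C\int w_L\left(|h|^2+|g|^2\right).
\end{equation}
The constant does not depend on $L$ or on the realization. By uniqueness, this solution coincides with the stationary one.

Let $Q_y$ be the ball of radius 2 around $y\in\mathbb Z^3$. For the problem with screening length $T$, put
\[
u_y^2=1+\int_{Q_y}\left(|W|^2+|E|^2\right).
\]
Equation (\ref{weighted}) with $L=T$ shows that $u_y$ is bounded by a nonrandom constant depending on $T$.

\emph{Step 2. A resolvent bound.} Let $\mathcal X_s$ be the space of random functions with norm $(\int\|F(\mathbf x)\|_s^2\,d^3x)^{1/2}$. We claim that $\Pi_T$ and $(H_T-z)^{-1}$ are bounded on $\mathcal X_s$ for some $s>2$.

The operator $\Pi_T$ is a product of two Riesz transforms and of $1-(1+T^2p^2)^{-1}$. Riesz transforms are bounded on $\mathcal X_s$ for $1<s<\infty$ \cite{BCP}. The operator $(1+T^2p^2)^{-1}$ is convolution with a probability measure, so it is a contraction. This settles $\Pi_T$. For the same reason $Y=(1+\nu^2p^2)^{-1}$ is a contraction.

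Now write $Y(H_T-z)=\mathcal S=1+YM$, where $M=D+Z^T\Pi_TZ-z-1$. Both $\mathcal S$ and $\mathcal S^\dagger$ are bounded on $\mathcal X_2$ and $\mathcal X_4$. On $\mathcal X_2$ the inverse $\mathcal S^{-1}=1-(H_T-z)^{-1}M$ is bounded. Hence $1-\tau\mathcal S^\dagger\mathcal S$ has norm less than one on $\mathcal X_2$ for a small $\tau>0$. By Riesz--Thorin interpolation for mixed norms \cite{BP}, its norm remains less than one on $\mathcal X_s$ for $s$ close to 2. On such a space the series
\[
(H_T-z)^{-1}=\tau\sum_{n\ge0}(1-\tau\mathcal S^\dagger\mathcal S)^n\mathcal S^\dagger Y
\]
converges. We fix such an $s>2$ and put $m=2s/(s-2)$ and $N=\|u_0\|_m<\infty$.

\emph{Step 3. Fluctuations of spatial averages.} For a functional $F$ of the disorder we use the inequality
\begin{equation}\label{SG}
\|F-\av F\|_m\le C\,\Big\|\Big(\sum_y|\partial_yF|^2\Big)^{1/2}\Big\|_m .
\end{equation}
In class (P), $\partial_yF$ is the change of $F$ when the defects in the unit cube at $y$ are replaced by an independent copy. Equation (\ref{SG}) is then the $L^m$ form of the Efron--Stein inequality \cite{BBLM}. In class (G), $\partial_yF$ is the integral of $|\delta F/\delta\xi(\mathbf x)|$ over that cube. Equation (\ref{SG}) then follows from the Gaussian Poincar\'e inequality in $L^m$ \cite{Pis} and the summability of the covariance over cubes.

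Take $F=\int\varphi\cdot J$, with $\varphi\in L^2$ nonrandom and exponentially decaying. Change the coefficients inside $Q_y$, and denote the new solution by primes. Subtracting the two sets of equations gives
\[
(H_T-z)(W'-W)=\delta_1-Z^T\Pi_T\delta_2,\qquad J'-J=Z(W'-W)+\delta_2,
\]
where $\delta_1=\delta h-\delta D\,W'+\delta Z^TE'$ and $\delta_2=\delta g+\delta Z\,W'$. Therefore
\[
F'-F=\int_{Q_y}(V_1\cdot\delta_1+V_2\cdot\delta_2),
\]
with $V_1=(H_T-z)^{-1}Z^T\varphi$ and $V_2=\varphi-\Pi_TZV_1$. It follows that
\[
|\partial_yF|\le Cb_yu_y',\qquad b_y^2=\int_{Q_y}\left(|V_1|^2+|V_2|^2\right),\qquad\|u_y'\|_m=N .
\]
In class (G) the change is infinitesimal and $u_y'=u_y$.

Let $X$ be any random variable with $\|X\|_s=1$. It does not depend on $\mathbf x$, so it commutes with the operators that define $V_1$ and $V_2$. The H\"older and Minkowski inequalities and Step 2 give
\[
\sum_y\av{|X|^2b_y^2u_y'^2}\le CN^2\left(\|XV_1\|_{\mathcal X_s}^2+\|XV_2\|_{\mathcal X_s}^2\right)\le CN^2\int|\varphi|^2 .
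\]
The supremum of the left side over $X$ is $\|\sum_yb_y^2u_y'^2\|_{m/2}$. By Eq.~(\ref{SG}),
\begin{equation}\label{CLT}
\|F-\av F\|_m^2\le CN^2\int|\varphi|^2 .
\end{equation}
The same bound holds for $F=\int\varphi\cdot E$. One only replaces $\varphi$ by $-\Pi_T\varphi$ in $V_1$ and $V_2$.

\emph{Step 4. A bound on $N$.} For $1\le L\le T$ we have
\[
\Pi_T=\Pi_L+\frac{L^{-2}-T^{-2}}{p^2+L^{-2}}\,\Pi_T .
\]
Hence $E=-\Pi_LJ+\rho*E$, where
\[
\rho=(L^{-2}-T^{-2})\frac{e^{-|\mathbf x|/L}}{4\pi|\mathbf x|},\qquad\int\rho^2\le\frac1{8\pi L^3}.
\]
Thus $W$ solves the problem with screening length $L$ and with $h$ replaced by $h+Z^T(\rho*E)$. Equation (\ref{weighted}) gives
\[
u_0^2\le C\int w_L\left(1+|\rho*E|^2\right).
\]
Since $\av E=0$, Eq.~(\ref{CLT}) gives $\|\rho*E\|_m^2\le CN^2L^{-3}$ at each point. Also $\int w_L\le CL^{3-\theta}$. Therefore
\[
N^2\le CL^{3-\theta}+CL^{-\theta}N^2 .
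\]
Choose $L$ with $CL^{-\theta}\le1/2$. As $N$ is finite, we obtain $N\le C$ for all $T\ge L$.

When $T\to\infty$, $\Pi_T$ converges strongly to $\Pi$ on stationary fields, so $J$ converges in mean square. Equation (\ref{CLT}) then shows that the variance of $\int\varphi\cdot J$ is at most $C\int|\varphi|^2$ in the unscreened problem. This proves the statement.

In three dimensions $p^{-2}$ is integrable at the origin. Hence there are stationary potentials $\phi$ and $\mathbf a$ of zero mean such that
\begin{equation}\label{pot}
E=-\nabla\phi,\qquad\mathbf d\equiv E+J=\av{\mathbf d}+\nabla\times\mathbf a,\qquad\|\phi\|+\|\mathbf a\|\le C\sup(|h|+|g|).
\end{equation}
Explicitly, $\phi=-i\bp\cdot J/p^2$ and $\mathbf a=i\bp\times J/p^2$, with the mean of $J$ omitted.

\subsection{Retarded response}

Write $f_\alpha=(h_\alpha,g_\alpha,0)$, and label by $\alpha$ the corresponding solutions of Eqs.~(\ref{static}) and (\ref{pot}). We now show that
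\begin{equation}\label{expansion}
\Sigma_{\alpha\beta}=\Sigma^0_{\alpha\beta}+i\ell\,\bK\cdot\boldsymbol\Sigma^1_{\alpha\beta}+\ell^2\Sigma^2_{\alpha\beta}(\bK)+o(\ell^2),
\end{equation}
where $\Sigma^2$ is a polynomial in $\bK$ of degree at most two, and
\begin{equation}\label{coeff}
\begin{split}
\Sigma^0_{\alpha\beta}&=\av{h_\alpha\cdot W_\beta+g_\alpha\cdot E_\beta},\\
\boldsymbol\Sigma^1_{\alpha\beta}&=\Big\langle\phi_\alpha\mathbf d_\beta-\phi_\beta\mathbf d_\alpha+2\nu^2\sum_\sigma W_{\alpha\sigma}\nabla W_{\beta\sigma}\Big\rangle .
\end{split}
\end{equation}
The index $\sigma$ runs over the phonon modes.

Take the trial field $U_\beta=(W_\beta,\,E_\beta-i\bk\phi_\beta,\,\eta\,\mathbf a_\beta)$. Its electric part is $-i\mathbf q\phi_\beta$, which is annihilated by $\mathbf q\times$. Substitution gives $\cL'U_\beta=f_\beta+R_\beta$, where
\[
R_\beta=\Big(\nu^2(2\bk\cdot\bp+k^2)W_\beta+iZ^T\bk\,\phi_\beta,\ \ i\bk\times\mathbf a_\beta+i\bk\phi_\beta,\ \ -\eta\,\mathbf a_\beta\Big).
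\]
Equation (\ref{static}) bounds $\nu^2\|p^2W_\beta\|$, and Eq.~(\ref{pot}) bounds the potentials. Hence $\|R_\beta\|\le C\ell$. Let a tilde denote the same objects at $-\bK$. The transposition property of $\cL'$ gives the identity
\begin{equation}\label{var}
\Sigma_{\alpha\beta}=(f_\alpha,U_\beta)-(\tilde U_\alpha,R_\beta)+(\tilde R_\alpha,\cL'^{-1}R_\beta).
\end{equation}
The last term is at most $C\ell^2$, and the first two are polynomials in $\bk$ and $\eta$. Their constant part is $\Sigma^0_{\alpha\beta}$, and their linear part is
\[
-i\bk\cdot\av{\mathbf d_\alpha\phi_\beta}-i\av{E_\alpha\cdot(\bk\times\mathbf a_\beta)}+2i\nu^2\av{W_\alpha\cdot(\bk\cdot\nabla)W_\beta}.
\]
Integration by parts gives $\av{E_\alpha\cdot(\bk\times\mathbf a_\beta)}=-\bk\cdot\av{\phi_\alpha\mathbf d_\beta}$. This proves Eq.~(\ref{coeff}) and the first two terms of Eq.~(\ref{expansion}), with a uniform error $C\ell^2$.

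To identify the term of order $\ell^2$, write $\cL'=\cL_f+\mathcal V$. Here $\cL_f$ is the operator with $D=Z=0$, and $\mathcal V$ is bounded and independent of $\ell$. The multiplier $\cL_f^{-1}$ is uniformly bounded. As $\ell\to0$ it converges at each $\bp\ne0$ to
\[
\mathcal F=\mathrm{diag}\left((\nu^2p^2-z)^{-1},\,-\Pi,\,-\Pi\right),
\]
and its first block converges at $\bp=0$ as well. By ergodicity, fields of zero mean have no spectral weight at $\bp=0$. The convergence is therefore strong.

For any source $f$, the equation $U^0=\mathcal F(f-\mathcal VU^0)$ is the electrostatic problem (\ref{static}) together with a decoupled equation for $B$. Its solution does not depend on $\bK$ and satisfies
\begin{equation}\label{strong}
\cL'^{-1}f-U^0=(1-\cL'^{-1}\mathcal V)(\cL_f^{-1}-\mathcal F)(f-\mathcal VU^0)\to0 .
\end{equation}
The vector $R_\beta/\ell$ converges to a linear function of $\bK$ and $\zeta/c$. The last term of Eq.~(\ref{var}), divided by $\ell^2$, therefore converges to a polynomial in $\bK$ of degree at most two. This completes the proof of Eq.~(\ref{expansion}).

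Equation (\ref{strong}) uses only ergodicity. Thus $\Sigma\to\Sigma^0$ for every bounded ergodic ensemble, including those outside the classes (P) and (G).

\section{Dependence of the cross-section on frequency and momentum transfer}

Let $\mathbf A^0$, $\varepsilon^0$ and $G^0$ be obtained by replacing $\Sigma$ with $\Sigma^0$. Since $G^{-1}$ converges and $\|G\|\le C$, the matrix $G^0$ exists and $G=G^0+O(\ell)$. Equations (\ref{exact}) and (\ref{expansion}) give our first result. \emph{For every ensemble of class} (P) \emph{or} (G),
\begin{equation}\label{general}
\chi=\Sigma^0_{00}(\zeta)+\mathbf A^0(\zeta)\cdot G^0(\bK,\zeta)\,\mathbf A^0(\zeta)+O(\ell),\qquad\mathbf A^0=\av{g+ZW_0}.
\end{equation}
For a general bounded ergodic ensemble the same formula holds with error $o(1)$.

This formula shows where the Bourret approximation is reliable. Put $\mathcal R=(D+\nu^2p^2-z)^{-1}$, $\Xi=Z\mathcal RZ^T$ and $j=g+Z\mathcal Rh$. Equation (\ref{static}) gives $J=(1+\Xi\Pi)^{-1}j$. If $\mu=\|\Xi\|<1$, the geometric series yields
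\begin{equation}\label{weak}
\|\varepsilon^0-1-\av\Xi\|\le\frac{\mu^2}{1-\mu},\qquad
|\mathbf A^0-\av g-\av{Z\mathcal Rh}|\le\frac{\mu\|j\|}{1-\mu}.
\end{equation}
Take $D=\omega_0^2$, and let $\Lambda$ be the rms charge. On the lower branch near the crossing point $\omega_0^2-\Omega^2\approx\Lambda\omega_0$, so $\mu$ is of order $\Lambda/\omega_0$ when $\sup|Z|$ is of order $\Lambda$. The average $\av\Xi$ is the Bourret mass operator, and the polariton term of Ref.~\cite{DEI} results from keeping only $\av g$ in the vertex. The additional term $\av{Z\mathcal Rh}$ is lost by decoupling. It can be nonzero when $\av Z=0$, and it interferes with $\av g$ as the lattice term does in an ideal polar crystal \cite{FH}.

Now let the ensemble be centrosymmetric. Equation (\ref{odd}) forces $\mathbf A^0=0$, so
\[
\mathbf A=i\ell\,\mathbf b+O(\ell^2),\qquad b_j(\bK)=\bK\cdot\boldsymbol\Sigma^1_{j0}.
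\]
Moreover $\boldsymbol\Sigma^1_{00}=0$, because $\Sigma_{00}$ is even in $\bK$ by Eq.~(\ref{Sigma}). This gives our second result. \emph{For every centrosymmetric ensemble of class} (P) \emph{or} (G),
\begin{equation}\label{centro}
\chi=\Sigma^0_{00}(\zeta)+\ell^2\left[\Sigma^2_{00}(\bK,\zeta)+\mathbf b(\bK)\cdot G^0(\bK,\zeta)\,\mathbf b(\bK)\right]+o(\ell^2),
\end{equation}
\emph{and $|\chi-\Sigma^0_{00}|\le C\ell^2$ uniformly.}

The leading term depends on neither the length nor the direction of $\bK$. It contains no polaritons. It also lacks the separation into longitudinal and transverse lines with $\bK$-dependent weights that was obtained in Ref.~\cite{DEI}.

Both $\chi$ and $\Sigma^0_{00}$ are analytic in $\zeta$, so by Cauchy's formula their frequency derivatives also differ by $O(\ell^2)$. Consider a closed frequency interval on which $\Im\Sigma^0_{00}$ has nonzero slope. For small $\ell$, the exact spectrum at fixed $\bK$ has no maximum on that interval.

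Since $\Sigma^2_{00}$ is a polynomial, the only resonance in $\bK$ at order $\ell^2$ comes from the last term in the bracket. For cubic symmetry $\varepsilon^0$ is a scalar, and the transverse part of this term is
\begin{equation}\label{line}
\ell^2\,\frac{\zeta^2\,\mathbf b_\perp\cdot\mathbf b_\perp}{c^2K^2-\varepsilon^0(\zeta)\zeta^2},
\end{equation}
where $\mathbf b_\perp$ is the component of $\mathbf b$ perpendicular to $\bK$. This is the polariton line of a diamond-like medium. Its strength is proportional to $(K\ell)^2$.

We next show that this line is actually present in some media, so that the order $\ell^2$ cannot be improved. Take Poisson defects, and let $\psi(\mathbf x)=\max(0,1-r_{\min})$, where $r_{\min}$ is the distance from $\mathbf x$ to the nearest defect. For the triply degenerate mode of diamond, put
\[
D=\omega_0^2,\quad\nu>0,\quad g=0,\quad Z_{j\sigma}=t\,|\epsilon_{j\sigma l}|\,\partial_l\psi,\quad h=(1+\psi)\,\mathbf h_0,
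\]
with $\mathbf h_0$ constant and $\epsilon_{j\sigma l}$ the Levi-Civita symbol. This ensemble belongs to class (P). The medium has the full cubic symmetry, including inversion, and $\av Z=0$.

For small $t$, Eqs.~(\ref{static}) and (\ref{pot}) give $\phi_0=O(1)$, $\mathbf d_0=O(t)$, $\phi_j=O(t)$ and $\mathbf d_j=O(t^2)$. The first two terms of $\boldsymbol\Sigma^1_{j0}$ are therefore $O(t^2)$. In the third we use $W_j=\mathcal RZ^T\mathbf e_j+O(t^3)$ and $W_0=\mathcal Rh+O(t^2)$. With $S(p)$ the isotropic spectral density of $\psi-\av\psi$, we find
\begin{equation}\label{sharp}
b_j=\frac23\,t\,\nu^2|\epsilon_{j\sigma l}|\,h_{0\sigma}K_l\int\frac{p^2S(p)\,d^3p}{(\omega_0^2+\nu^2p^2-z)^2}+O(t^2).
\end{equation}
If $\Re z<\omega_0^2$ and $\Im z>0$, the factor $(\omega_0^2+\nu^2p^2-z)^{-2}$ has a positive imaginary part for every $p$. The integral is then nonzero. For $\mathbf h_0\parallel\mathbf e_3$ and $\bK\parallel\mathbf e_1$, the leading term of $\mathbf b$ lies along $\mathbf e_2$ and is transverse. Hence the line (\ref{line}) is nonzero for small $t\ne0$. It is not a polynomial in $K$, so $\Sigma^2_{00}$ cannot cancel it.

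Finally, both regimes can be seen in a model that is solvable for every $\ell=1/k_c$. Let $s(\mathbf r)=\pm1$, with $\av s=0$ and $\av{s(\mathbf r)s(0)}=e^{-k_cr}$. Such a field is obtained by assigning independent signs to the cells cut out by random planes \cite{Swi}. Take three modes with
\[
D=\omega_0^2,\quad v=0,\quad g=0,\quad Z=\Lambda s,\quad h=(1+\lambda s)\,\mathbf h_0 .
\]
The charge has the same mean and correlation function as in Ref.~\cite{DEI}. The ensemble is centrosymmetric if $\lambda=0$.

Put $\Delta=\omega_0^2-z$ and eliminate $W=(h+\Lambda sE)/\Delta$. Since $s^2=1$, the disorder drops out of the permittivity, much as it does in the Mattis spin model \cite{Mat}. The field propagates in a uniform medium with $\varepsilon=1+\Lambda^2/\Delta$ and is driven by $j=(\Lambda/\Delta)(s+\lambda)\mathbf h_0$. Thus $\chi=\av{h^2}/\Delta+\av{j\cdot E}$.

Let $\kappa^2=\varepsilon\zeta^2/c^2$ with $\Im\kappa>0$. At wave vector $\mathbf q$, the trace of the propagator of this medium is $2(\zeta/c)^2/(q^2-\kappa^2)-1/\varepsilon$. The average of $(q^2-\kappa^2)^{-1}$ over the spectrum of $s\,e^{i\bK\cdot\mathbf r}$ is
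\[
\int d^3r\,e^{-k_cr+i\bK\cdot\mathbf r}\,\frac{e^{i\kappa r}}{4\pi r}=\frac1{K^2+(k_c-i\kappa)^2}.
\]
Averaging over three orthogonal unit vectors $\mathbf h_0$, we obtain
\begin{equation}\label{closed}
\begin{split}
\chi&=\Phi(k_c)+\lambda^2\Phi(0),\\
\Phi(k_c)&=\frac2{3\Delta}+\frac1{3(\Delta+\Lambda^2)}+\frac{2\Lambda^2}{3\Delta^2}\,\frac{\zeta^2/c^2}{K^2+(k_c-i\kappa)^2}.
\end{split}
\end{equation}
In this formula we may set $\gamma=0$ if $\Gamma>0$.

The function $\Phi(0)$ is the response of an ideal polar crystal. For $k_c\gg K,|\kappa|$, the function $\Phi(k_c)$ reduces to a TO--LO doublet with weights $2:1$ at every scattering angle.

As an illustration take $\Lambda=0.1\,\omega_0$, $\Gamma=0.01\,\omega_0$ and $K/k_c\le10^{-2}$, which are the values considered in Ref.~\cite{DEI}. At resonance, $cK=\omega_0$, the polaritons lie near $\omega_0\pm\Lambda/2$. There the tail of the doublet has height about $2\Gamma/(\Lambda^2\omega_0)$. The last term of $\Phi(k_c)$ has magnitude about $2K^2/(3k_c^2\omega_0^2)$, which is less than $10^{-4}$ of that tail. For $\lambda=0$ there are thus no polariton peaks, although the average field has perfectly formed polariton branches.

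For $\lambda\ne0$, the term $\lambda^2\Phi(0)$ adds two polariton peaks. Their height relative to the tail is about $\lambda^2\Lambda^2/(6\Gamma^2)\approx17\lambda^2$. Side peaks of the kind proposed in Ref.~\cite{DEI} are therefore realized with $\av Z=0$ and $g=0$, once the statistical center of inversion is removed.

\section{Conclusion}

We have obtained the Raman spectrum of disorder-induced polaritons with a controlled error and with no restriction on the strength of the bounded disorder. The visibility of the polaritons is governed by the symmetry of the ensemble. If the ensemble has no center of inversion, Eq.~(\ref{general}) allows peaks of ordinary strength, and a correlation between the charge and the mechano-optic tensor suffices to produce them. If it has a center of inversion, the exclusion rule survives at leading order however strongly each realization violates it. The polariton line then appears at order $(K\ell)^2$ at the earliest. Its amplitude is given by Eqs.~(\ref{coeff}) and (\ref{line}), and this order is attained.

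For experiments, the results favor samples whose disorder is statistically noncentrosymmetric. They also favor hyper-Raman scattering, where $h$ and $g$ have parities opposite to those in Eq.~(\ref{inv}). The vertex is then even in $\bK$, and Eq.~(\ref{general}) applies without suppression.

The analysis has definite limits. As in Ref.~\cite{DEI}, the Raman tensors are local and the electronic permittivity is uniform. The general estimates hold at fixed spectral resolution $\gamma$, and their constants grow as the lines become narrower. We have also treated $\bK$ and $\Omega$ as independent variables. The scattering kinematics selects a curve in this space, and in cubic crystals ordinary Raman scattering normally reaches only the lower branch \cite{HH,Pol}.

\begin{thebibliography}{99}
\bibitem{HH} C. H. Henry and J. J. Hopfield, Phys. Rev. Lett. \textbf{15}, 964 (1965).
\bibitem{Pol} Yu. N. Polivanov, Sov. Phys. Usp. \textbf{21}, 805 (1978).
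\bibitem{DICR} V. A. Ignatchenko and L. I. Deych, Phys. Rev. B \textbf{50}, 16364 (1994).
\bibitem{DIP} L. I. Deych and A. A. Lisyansky, Phys. Lett. A \textbf{220}, 125 (1996).
\bibitem{DEI} L. I. Deych, M. Erementchouk, and V. A. Ignatchenko, arXiv:cond-mat/9810248.
\bibitem{IP} V. A. Ignatchenko and D. S. Polukhin, JETP \textbf{117}, 846 (2013).
\bibitem{Pino} J. del Pino, J. Feist, and F. J. Garc\'ia-Vidal, J. Phys. Chem. C \textbf{119}, 29132 (2015).
\bibitem{SK} A. Strashko and J. Keeling, Phys. Rev. A \textbf{94}, 023843 (2016).
\bibitem{Dher} M. Dherb\'ecourt, J. Bellessa, C. Symonds, G. Weick, and D. Hagenm\"uller, Phys. Rev. Lett. \textbf{137}, 116901 (2026).
\bibitem{Cast} M. Castagnola, A. T. Hansen, M. H. Dziegiel, A. Kristensen, S. Raza, and S. Latini, arXiv:2609.21542.
\bibitem{Den} V. N. Denisov, B. N. Mavrin, V. B. Podobedov, and Kh. E. Sterin, Sov. Phys. JETP \textbf{57}, 733 (1983).
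\bibitem{BSY} G. Barbatis, I. G. Stratis, and A. N. Yannacopoulos, arXiv:1405.1858.
\bibitem{TK} S. Torquato and J. Kim, Phys. Rev. X \textbf{11}, 021002 (2021).
\bibitem{Due} M. Duerinckx, arXiv:2102.06319.
\bibitem{GO} A. Gloria and F. Otto, Ann. Probab. \textbf{39}, 779 (2011).
\bibitem{DO} M. Duerinckx and F. Otto, Stoch. PDE: Anal. Comp. \textbf{8}, 625 (2020).
\bibitem{JO} M. Josien and F. Otto, arXiv:2005.08811.
\bibitem{BL} A. S. Barker and R. Loudon, Rev. Mod. Phys. \textbf{44}, 18 (1972).
\bibitem{BCP} A. Benedek, A. P. Calder\'on, and R. Panzone, Proc. Natl. Acad. Sci. USA \textbf{48}, 356 (1962).
\bibitem{BP} A. Benedek and R. Panzone, Duke Math. J. \textbf{28}, 301 (1961).
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi, and P. Massart, Ann. Probab. \textbf{33}, 514 (2005).
\bibitem{Pis} G. Pisier, in \emph{Probability and Analysis}, Lecture Notes in Mathematics \textbf{1206} (Springer, 1986), p. 167.
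\bibitem{FH} W. L. Faust and C. H. Henry, Phys. Rev. Lett. \textbf{17}, 1265 (1966).
\bibitem{Swi} P. Switzer, Ann. Math. Statist. \textbf{36}, 1859 (1965).
\bibitem{Mat} D. C. Mattis, Phys. Lett. A \textbf{56}, 421 (1976).
\end{thebibliography}

\end{document}
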